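\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}
\newcounter{claims}
\newcommand{\claim}[2]{\refstepcounter{claims}\label{#1}\par\medskip\noindent{\bf(\theclaims)}~~{\em #2}\par\medskip}
\newcommand{\refclaim}[1]{(\ref{#1})}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\vf}{\varphi}

\title{Multiple list coloring of graphs with crossings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\ch_m(G)$ be the least list size that allows each vertex of $G$ to select $m$ colors, with adjacent vertices selecting disjoint sets. We prove that $\ch_m(G)/m\le\chi_f(G)+2+o(1)$ as $m\to\infty$, uniformly over all graphs drawn in a fixed surface with a bounded number of crossings on each edge. The constant $2$ is best possible. If only boundedly many crossings lie near any one vertex, the bound improves to $\max\{\chi_f(G),4.925\}+o(1)$. This is asymptotically exact whenever $\chi_f(G)\ge4.925$. For plane drawings with crossings far apart, it shows that $K_5$ is the only obstruction to a ratio below five.
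\end{abstract}

Thomassen~\cite{Tho} proved that planar graphs are $5$-choosable. Dvo\v{r}\'ak, Lidick\'y and Mohar~\cite{DLM} showed that five colors still suffice when the drawing has crossings at mutual distance at least $15$, and Postle and Thomas~\cite{PT} obtained a version of this for locally planar drawings in surfaces. Behind these results lies a more general question: if a graph is close to being planar, how many additional colors do the lists cost? We answer this question when each vertex is to receive many colors. No assumption on the distances between the crossings is needed.

Given a list assignment $L$, an \emph{$(L,m)$-coloring} selects $m$ colors from each list so that adjacent vertices receive disjoint sets. Let $\ch_m(G)$ be the least integer $a$ such that $G$ has an $(L,m)$-coloring whenever all lists have size at least $a$. We always have $\ch_m(G)\ge m\chi_f(G)$, where $\chi_f$ is the fractional chromatic number. Our main result is a nearly matching upper bound.

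\begin{theorem}\label{thm-main}
For every surface $\Sigma$, integer $k\ge0$ and real $\varepsilon>0$, there exists $m_0$ such that every graph $G$ drawn in $\Sigma$ with at most $k$ crossings on each edge satisfies
$$\ch_m(G)\le(\chi_f(G)+2+\varepsilon)m\qquad\text{for all }m\ge m_0.$$
\end{theorem}

Recall that $\chi_f(G)$ is the least $r$ for which some random independent set contains each vertex with probability at least $1/r$. The closest earlier result is the following.

\begin{theorem}[Alon, Tuza and Voigt~\cite{ATV}]\label{thm-atv}
For every graph $G$ there exists $m$ such that $\ch_m(G)=m\chi_f(G)$.
\end{theorem}

Here $m$ depends on $G$, and the dependence cannot be removed even for planar graphs~\cite{Zhu}. The point of Theorem~\ref{thm-main} is that $m_0$ depends neither on the size of $G$ nor on its degrees. Some lower bound on $m$ is necessary, since bipartite graphs have unbounded choice number. The additive term is also necessary, and $2$ is its correct value.

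\begin{theorem}\label{thm-sharp}
For every $n\ge3$ there exists $k$ with the following property. For every $m\ge1$, some graph $G$ with $\chi_f(G)=n$ and $\ch_m(G)\ge(n+2-2/n)m$ can be drawn in the plane with at most $k$ crossings on each edge.
\end{theorem}

When the crossings do not accumulate, the additive term disappears, except for graphs with small fractional chromatic number. Distances to a crossing are measured in $G$, to the nearest end of the two crossing edges.

\begin{theorem}\label{thm-sparse}
For every surface $\Sigma$, integer $k\ge0$ and real $\varepsilon>0$, there exist $d$ and $m_0$ with the following property. If $G$ is drawn in $\Sigma$ so that each vertex is within distance $d$ of at most $k$ crossings, then
$$\ch_m(G)\le\bigl(\max\{\chi_f(G),4.925\}+\varepsilon\bigr)m\qquad\text{for all }m\ge m_0.$$
\end{theorem}

The theorem applies in particular to all graphs embedded in $\Sigma$, and to all graphs of bounded crossing number. For such graphs with $\chi_f(G)\ge4.925$, it determines $\ch_m(G)/m$ up to an error that tends to zero uniformly. The constant $4.925$ cannot be replaced by a number below $4.4$, by the planar examples of Chappell~\cite{Cha}. In the setting of~\cite{DLM}, we obtain the following.

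\begin{corollary}\label{cor-far}
For every $\varepsilon>0$ there exist $d$ and $m_0$ such that the following holds for all $m\ge m_0$. If $G$ is drawn in the plane and any two crossings are at distance more than $2d$, then $\ch_m(G)\le(5+\varepsilon)m$. If moreover $G$ does not contain $K_5$, then $\ch_m(G)\le(4.925+\varepsilon)m$.
\end{corollary}

Even the first bound is not a formal consequence of~\cite{DLM}, because $a$-choosability does not imply $\ch_m\le am$~\cite{DHS}. For planar graphs, the best published bound is $\ch_m\le5m$. Zhu~\cite{Zhu} conjectured that it can be improved for some $m$ (see also~\cite{HX}), and this is the case of Corollary~\ref{cor-far} with no crossings.

Our values of $m_0$ are huge, and the results say nothing new for $m=1$. In particular, we do not settle the following question, for which six colors are known to suffice~\cite{YWWL}.

\begin{problem}
Is every graph drawn in the plane so that no two crossings share a vertex $5$-choosable?
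\end{problem}

Section~\ref{sec-planar} treats a continuous coloring problem for planar graphs, which is the source of the constant $4.925$. Section~\ref{sec-draw} collects the properties of drawings that we need and proves Theorem~\ref{thm-sharp}. In Section~\ref{sec-gen} we state a common strengthening of Theorems~\ref{thm-main} and~\ref{thm-sparse}, and in Section~\ref{sec-proof} we prove it.

\section{Planar graphs}\label{sec-planar}

In this section, a list is a finite union of half-open real intervals, and its \emph{size} $|L(v)|$ is its total length. A \emph{fractional $L$-coloring} assigns to each vertex $v$ a set $\vf(v)\subseteq L(v)$ of the same kind, so that adjacent vertices receive disjoint sets. It has \emph{value $s$} if all these sets have size at least $s$. Scaling all lists scales the attainable values by the same factor.

Let $p_1,\ldots,p_n$ be non-negative reals with sum $1$. Cut the line at the endpoints of all lists, and subdivide each resulting interval in the ratio $p_1:\cdots:p_n$. This gives disjoint sets $P_1,\ldots,P_n$ with $|L(v)\cap P_i|=p_i|L(v)|$ for all $v$ and $i$. We call this \emph{splitting the colors}; the idea comes from~\cite{ATV}. Colorings that use different parts never conflict. By giving one part to each outcome of a random independent set, we obtain the following.

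\claim{cl-frac}{If $\chi_f(H)\le r$ and all lists have size at least $rs$, then $H$ has a fractional $L$-coloring of value $s$.}

Thomassen's argument~\cite{Tho} works for these colorings without change. We repeat it for completeness.

\begin{lemma}\label{lem-thom}
Let $H$ be a plane graph and let $xy$ be an edge incident with its outer face. Suppose that $L(x)$ and $L(y)$ are disjoint and have size $1$, the other vertices of the outer face have lists of size at least $3$, and the remaining vertices have lists of size at least $5$. Then $H$ has a fractional $L$-coloring of value $1$.
\end{lemma}
\begin{proof}
We use induction, giving each vertex a set of size exactly $1$. The claim is trivial if $H$ has two vertices. Otherwise, add edges so that the inner faces are triangles and the outer face is bounded by a cycle $C$ containing $xy$ and all the original outer vertices. If $C$ has a chord, color the side containing $xy$, and then the other side with the ends of the chord precolored.

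If $C$ has no chord, let $z\ne y$ be the neighbor of $x$ in $C$, and let $z'$ be the other neighbor of $z$ in $C$. Choose $R\subseteq L(z)\setminus L(x)$ of size $2$ and remove it from the lists of the neighbors of $z$ outside $C$. Color $H-z$ by induction, and choose $\vf(z)\subseteq R\setminus\vf(z')$.
\end{proof}

The next lemma shows that there is room to spare when just one edge is precolored. It averages colorings in which some vertices receive a double share, an idea used for ordinary colorings by Hilton, Rado and Scott~\cite{HRS}.

\begin{lemma}\label{lem-two}
Let $uv$ be an edge of a planar graph $H$. For $z\in V(H)\setminus\{u,v\}$, let $o(z)$ be the number of neighbors of $z$ in $\{u,v\}$, and suppose that $|L(z)|\ge5-o(z)$. Then $H-\{u,v\}$ has a fractional $L$-coloring of value $40/39$.
\end{lemma}
\begin{proof}
Adding edges only weakens the assumption on the lists, so we can assume that $H$ is a triangulation of the sphere. Let $w_1,\ldots,w_n$ be the common neighbors of $u$ and $v$, in their order around $u$ starting from the edge $uv$. The triangles $uvw_1$ and $uvw_n$ bound faces. The rest of the sphere is divided into discs $D_1,\ldots,D_{n-1}$, where $D_i$ is bounded by the cycle $uw_ivw_{i+1}$. In particular, $w_i$ and $w_j$ can be adjacent only if $|i-j|=1$.

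\claim{cl-boost}{For each $j\in\{0,1,2,3\}$, there is a fractional $L$-coloring of $H-\{u,v\}$ of value $1$ in which every $w_i$ with $i\equiv j\pmod4$ receives a set of size $2$.}

To prove this, precolor $u$ and $v$ by two new disjoint unit intervals, and add each of these intervals to the lists of the neighbors of its vertex. All lists in $H-\{u,v\}$ now have size at least $5$, and a coloring extending the precoloring uses only the original colors there.

For each $i\equiv j\pmod4$, give $w_i$ a subset of size $2$ of its original list. Consider one of the at most two discs incident with $w_i$. Take the subgraph drawn in this closed disc together with the edge $uv$, and draw it with outer face $uvw_i$. Delete $w_i$ and remove its colors from the lists of its neighbors. By Lemma~\ref{lem-thom}, the precoloring of $uv$ extends to the resulting graph. Do this for all such $i$ and all such discs. These colorings do not conflict, since $w_{i+1}$ is not adjacent to $w_{i+3}$.

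Next, give a set of size $1$ to each uncolored $w_i$ in turn. This is possible, as it has at most four colored neighbors, each with a set of size $1$. Finally, consider a disc $D_i$ whose interior has not been colored. Its four boundary vertices have sets of size $1$. Delete $v$ and $w_{i+1}$ and remove their colors from the lists of their neighbors. Every affected vertex is now on the outer face and has lost at most $2$. Lemma~\ref{lem-thom}, applied with the edge $uw_i$, colors the interior of $D_i$. This proves \refclaim{cl-boost}.

Split the colors into eight parts, one of proportion $4/39$ and seven of proportion $5/39$. On four of the larger parts, use the four colorings from \refclaim{cl-boost}, scaled by $5/39$. This gives $25/39$ to each $w_i$, and at least $20/39$ to every other vertex.

Now contract $uv$ and apply the Four Color Theorem~\cite{AH}. Give the small part to the color class of the contracted vertex, and the three remaining parts to the other three classes. A vertex $z$ in the first class has $o(z)=0$ and receives at least $5\cdot4/39$. Any other vertex $z$ receives at least $(5-o(z))\cdot5/39$. So each $w_i$ gains at least $15/39$, and every other vertex gains at least $20/39$. The total is at least $40/39$ in all cases.
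\end{proof}

\section{Drawings with crossings}\label{sec-draw}

In a \emph{drawing}, edges are simple curves that contain no vertex in their interior. The interiors of two edges meet in finitely many points, called \emph{crossings}, and no crossing lies on three edges. Let $G^\times$ be the embedded graph obtained from a drawing of $G$ by turning every crossing into a vertex.

Given a linear ordering $\prec$ of $V(G)$, let $W_j(v)$ be the set of vertices $a$ such that some path of length at most $j$ joins $v$ to $a$ and has $a$ as its least vertex. Note that $v\in W_j(v)$. We use two known facts about graphs embedded in surfaces; both hold in every proper minor-closed class.

\begin{theorem}\label{thm-known}
For every surface $\Sigma$, the following claims hold.
\begin{itemize}
\item[\rm(i)] There is a polynomial $f_0$ such that every graph embedded in $\Sigma$ has an ordering with $|W_j(v)|\le f_0(j)$ for all $v$ and all $j$.
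\item[\rm(ii)] For every $\gamma>0$ there exists $h$ such that every graph embedded in $\Sigma$ has a random set of vertices that contains each vertex with probability at most $\gamma$, and whose deletion always leaves a graph of treedepth at most $h$.
\end{itemize}
\end{theorem}

Part (i) is due to van den Heuvel et al.~\cite{HOQRS}. Their ordering does not depend on $j$, as noted in~\cite{HK}. Part (ii) is due to Dvo\v{r}\'ak and Sereni~\cite{DS}, building on DeVos et al.~\cite{DeV}. Both facts survive the addition of crossings, by standard arguments.

\begin{lemma}\label{lem-sparse}
For every $\Sigma$ and $k$ there is a polynomial $f$, and for every $\gamma>0$ there is an integer $\rho$, with the following property. If $G$ is drawn in $\Sigma$ with at most $k$ crossings on each edge, then
\begin{itemize}
\item[\rm(i)] $G$ has an ordering with $|W_j(v)|\le f(j)$ for all $v$ and $j$, and
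\item[\rm(ii)] there is a random set $X\subseteq V(G)$ such that $\Pr[v\in X]\le\gamma$ for every $v$, and $G-X$ never contains a path with $\rho$ vertices.
\end{itemize}
\end{lemma}
\begin{proof}
Order $V(G^\times)$ as in Theorem~\ref{thm-known}(i). For $v\in V(G)$, let $\mu(v)$ be the least element among $v$ and the crossings on the edges incident with $v$. Order $V(G)$ according to $\mu$, breaking ties arbitrarily. If $a\in W_j(v)$, then the corresponding path yields a walk in $G^\times$ from $v$ to $\mu(a)$, of length at most $(k+1)j+k$, whose least vertex is $\mu(a)$. Since $\mu$ takes each value at most four times, (i) holds with $f(j)=4f_0((k+1)j+k)$.

Let $X^\times$ and $h$ be given by Theorem~\ref{thm-known}(ii) for $G^\times$, with $\gamma/(1+kf(1))$ in place of $\gamma$. Put $v$ into $X$ if $X^\times$ contains $v$ or a crossing on an edge from $v$ to an earlier vertex. Then $\Pr[v\in X]\le\gamma$. Replace every vertex of $G^\times-X^\times$ by two adjacent twins. The resulting graph has treedepth at most $2h$, and it contains $G-X$ as a minor. Hence $G-X$ has treedepth at most $2h$, and so it has no path with $\rho=4^h$ vertices.
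\end{proof}

Let $S$ and $Z$ be disjoint sets of vertices of $G$, where $1\le|S|\le2$. Consider the graph formed by $G[Z]$, the edges between $Z$ and $S$, and, if $|S|=2$, an edge joining the two vertices of $S$. We say that $Z$ is \emph{flat over $S$} if this graph is planar.

For $1\le|S|\le3$, a set $Z\subseteq V(G)\setminus S$ is an \emph{$S$-obstruction} if $G[Z]$ is connected and either
\begin{itemize}
\item $|S|=3$ and every vertex of $S$ has a neighbor in $Z$, or
\item $|S|\le2$, no crossed edge has an end in $Z$, and $Z$ is not flat over $S$.
\end{itemize}

\begin{lemma}\label{lem-obst}
Let $G$ be drawn in a surface of Euler genus $g$ with at most $k$ crossings on each edge. For every $S$, the number of pairwise disjoint $S$-obstructions with at most $n$ vertices is bounded by a function of $g$, $k$ and $n$.
\end{lemma}
\begin{proof}
Suppose that $|S|=3$. For each obstruction, take a spanning tree and add one edge to each vertex of $S$. Each of these trees has at most $n+2$ edges, so it crosses at most $k(n+2)$ of the others. If there are $(2g+3)(k(n+2)+1)$ trees, then some $2g+3$ of them do not cross one another. Hence $K_{3,2g+3}$ is a minor of $G^\times$, contrary to Euler's formula.

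Suppose that $|S|\le2$ and that there are $t$ disjoint obstructions. They give $t$ non-planar graphs which pairwise intersect in one common edge and its ends (if $|S|=1$, add a common pendant edge at $S$). Their union without the common edge is embedded in the surface, so the union has Euler genus at most $g+2$. Miller~\cite{Mil} proved that Euler genus is additive when graphs are glued along an edge. Hence $t\le g+2$.
\end{proof}

The next lemma is needed only for Corollary~\ref{cor-far}.

\begin{lemma}\label{lem-one}
If $H$ is drawn in the plane with at most one crossing, then $\chi_f(H)\le5$. If $H$ does not contain $K_5$, then $\chi_f(H)\le64/13<4.925$.
\end{lemma}
\begin{proof}
We can assume that $H$ is not planar, so the two crossing edges have four distinct ends. Deleting any one of them leaves a planar graph, which gives the first claim. If two of the four ends are non-adjacent, pull them along their edges to the crossing and identify them. The resulting graph is planar, and so $H$ is $4$-colorable.

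Hence assume that the four ends form a clique, and choose one of them, $z$, uniformly at random. With probability $3/4$, take a random class of a $4$-coloring of $H-z$. Otherwise, take $z$ together with a random class of a $4$-coloring of $H-N[z]$. Each of the four ends is taken with probability $\frac34\cdot\frac3{16}+\frac14\cdot\frac14=\frac{13}{64}$. Any other vertex is non-adjacent to one of the four ends, so it is taken with probability at least $\frac34\cdot\frac14+\frac14\cdot\frac1{16}=\frac{13}{64}$.
\end{proof}

We finish this section with the lower bound. As in~\cite{Zhu}, we use one copy of a fixed graph for each coloring of two common vertices.

\begin{proof}[Proof of Theorem~\ref{thm-sharp}]
Let $F$ consist of a $4$-cycle $uxyv$ and $n$ disjoint cliques of size $n-2$, each completely joined to the cycle. Let $a=\lceil(n+2-2/n)m\rceil-1$, and note that $a\ge(n+1)m$. Fix disjoint sets $P$ and $Y$ of sizes $a$ and $a-m$, and disjoint subsets $Y_1,\ldots,Y_n$ of $Y$ of size $m$.

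Form $G$ from copies of $F$ sharing the edge $uv$, one copy for each ordered pair $(U,V)$ of disjoint $m$-element subsets of $P$. Then $\chi_f(G)=\chi(G)=n$. The copies can be drawn in regions that meet only in $u$ and $v$, so the number of crossings on an edge depends only on $n$.

Give $u$ and $v$ the list $P$. In the copy for $(U,V)$, give $x$ the list $U\cup Y$, give $y$ the list $V\cup Y$, and give the vertices of the $j$-th clique the list $U\cup V\cup(Y\setminus Y_j)$. All lists have size $a$. Suppose that $\vf$ is an $(L,m)$-coloring, and consider the copy for $(\vf(u),\vf(v))$. The set $\vf(x)\cup\vf(y)$ consists of $2m$ elements of $Y$, and for some $j$ at most $2m/n$ of them lie in $Y_j$. At most $a-4m+2m/n<(n-2)m$ colors remain for the $j$-th clique, a contradiction.
\end{proof}

\section{Locally colorable graphs}\label{sec-gen}

Our argument uses the fractional chromatic number only for subgraphs of small radius. We therefore prove the following statement.

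\begin{theorem}\label{thm-gen}
For every surface $\Sigma$, integer $k\ge0$ and real $\varepsilon>0$, there exist $d$ and $m_0$ with the following property. Let $G$ be drawn in $\Sigma$ with at most $k$ crossings on each edge, and let $r\ge3$ be a real number such that one of the following conditions holds:
\begin{itemize}
\item[\rm(A)] every subgraph $H$ of radius at most $d$ has $\chi_f(H)\le r-2$; or
\item[\rm(B)] $r\ge4.925$, every subgraph $H$ of radius at most $d$ has $\chi_f(H)\le r$, and every vertex is within distance $d$ of at most $k$ crossings.
\end{itemize}
Then $\ch_m(G)\le\lceil(1+\varepsilon)rm\rceil$ for all $m\ge m_0$.
\end{theorem}

By Lemma~\ref{lem-sparse}(i), we have $\chi_f(G)\le f(1)$. Hence Theorem~\ref{thm-gen}, applied with a smaller $\varepsilon$, implies Theorems~\ref{thm-main} and~\ref{thm-sparse}. In Corollary~\ref{cor-far}, every subgraph of radius at most $d$ contains at most one crossing, so the corollary follows from (B) and Lemma~\ref{lem-one}.

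Let us outline the proof. If a vertex has bounded degree, we can spread its colors evenly with respect to the lists of all its neighbors. A vertex of large degree cannot be treated in this way, and most of its neighbors must regard it as precolored. The drawing ensures that, with boundedly many exceptions for each vertex, a small connected subgraph is adjacent to at most two such vertices. We record the exceptions in an auxiliary digraph.

The vertices are then processed in the ordering of Lemma~\ref{lem-sparse}. Each vertex tentatively colors a bounded neighborhood in the digraph, and makes each color final only within a ball whose radius depends on the color. The radii have a truncated geometric distribution, as in the decompositions of Linial and Saks~\cite{LS}. We do not sample them at random. Instead, we distribute them among the colors so that they are exactly balanced, up to bounded errors, on all the sets that matter later.

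\section{The proof of Theorem~\ref{thm-gen}}\label{sec-proof}

Choose $\delta>0$ so that $1-4\sqrt\delta\ge1/(1+\varepsilon)$. Let $f$, $\prec$, $\rho$ and $X$ be given by Lemma~\ref{lem-sparse} with $\gamma=\delta/(3f(1))$. Set
$$d=\rho,\qquad w=f(\rho),\qquad \eta=\frac{\delta}{39w^2},\qquad\theta=\frac\eta2.$$
Since $f$ is a polynomial, there is an integer $K\ge1$ with $f(24\rho K)(1-\theta)^K\le\eta/2$. Below, the word \emph{bounded} and the notation $O(1)$ refer to bounds depending only on $\Sigma$, $k$ and $\varepsilon$.

Let all lists have size $\lceil(1+\varepsilon)rm\rceil=rM$. We assume that $m$, and hence $M$, is sufficiently large. It suffices to give each vertex at least $(1-4\sqrt\delta)M$ colors.

Define a digraph $D$ on $V(G)$, in which each vertex $u$ has the following outgoing arcs.
\begin{itemize}
\item[(D1)] There is an arc from $u$ to every other vertex of $W_\rho(u)$.
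\item[(D2)] Let $S\subseteq W_\rho(u)$ satisfy $u\in S$ and $|S|\le3$. Consider the $S$-obstructions that have at most $24\rho$ vertices, contain a neighbor of $u$, and consist of vertices later than $u$. Fix a maximal family of pairwise disjoint such obstructions. There is an arc from $u$ to every vertex of every member of this family.
\item[(D3)] In case (B) only, there is an arc from $u$ to every end $y\ne u$ of a crossed edge such that $u\in W_\rho(y)$.
\end{itemize}
By Lemma~\ref{lem-obst}, and by the last assumption of (B), the outdegrees in $D$ are bounded. The ends of each arc are joined in $G$ by a path of length at most $24\rho$ whose least vertex is one of these ends.

Fix an outcome of $X$. For $x\notin X$, let $Q_x$ be the vertex set of the component containing $x$ in the subgraph of $G-X$ induced by $\{y:y\succeq x\}$. We say that $x$ is an \emph{ancestor} of the vertices of $Q_x$, including itself. If $y\prec x$ and the sets $Q_x$ and $Q_y$ intersect or are joined by an edge, then $Q_x\subseteq Q_y$. Since $G-X$ has no path with $\rho$ vertices, we obtain the following.

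\claim{cl-anc}{All ancestors of a vertex $v$ belong to $W_\rho(v)$, and of any two of them the earlier is an ancestor of the later. If neither of $x$ and $y$ is an ancestor of the other, then $Q_x$ and $Q_y$ are disjoint and no edge joins them.}

Let $S_x$ be the set of vertices outside $X\cup Q_x$ that have a neighbor in $Q_x$. All of them are proper ancestors of $x$. We call $x$ \emph{regular} if no arc of $D$ goes from $S_x$ to $Q_x$.

\begin{lemma}\label{lem-reg}
If $x$ is regular, then $|S_x|\le2$. Furthermore, suppose that $Y\subseteq Q_x$, that $s>0$, and that each $v\in Y$ has a list of size at least $(r-|N(v)\cap S_x|)s$. Then $G[Y]$ has a fractional coloring of value $s$ from these lists.
\end{lemma}
\begin{proof}
Suppose that $S\subseteq S_x$ has three elements, and let $u$ be the last of them. By \refclaim{cl-anc}, we have $S\subseteq W_\rho(u)$. Two paths in $G[Q_x]$ suffice to connect neighbors of the three vertices, so $Q_x$ contains an $S$-obstruction of the kind considered in (D2). This obstruction meets the maximal family, which gives an arc from $u$ to $Q_x$. Hence $|S_x|\le2$.

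The graph $G[Q_x]$ has radius at most $d$. So the second claim follows from \refclaim{cl-frac} in case (A), and also in case (B) if $S_x=\emptyset$.

Assume that (B) holds and $S_x\ne\emptyset$, and let $u$ be the last vertex of $S_x$. By (D3), no crossed edge has an end in $Q_x$. Suppose that $Q_x$ is not flat over $S_x$, and take a subdivision of $K_5$ or $K_{3,3}$ that shows this. Its part inside $Q_x$ is a union of at most $12$ paths. Join each of them to a fixed neighbor of $u$ by a path in $G[Q_x]$. We obtain an $S_x$-obstruction with at most $24\rho$ vertices, and (D2) again gives an arc from $u$ to $Q_x$.

Therefore $Q_x$ is flat over $S_x$. Since $r-o\ge\frac{39}{40}(5-o)$ for $o\in\{0,1,2\}$, the coloring exists by Lemma~\ref{lem-two}. If $|S_x|=1$, we first add a pendant edge at $u$.
\end{proof}

Next, we describe the random decomposition that the coloring will imitate. It does not involve $X$. Let $\dist_\ell(v)$ be the length of a shortest directed path in $D$ from $\ell$ to $v$ that uses no vertex earlier than $\ell$, or $\infty$ if there is none. Let $T(\ell)=\{v:\dist_\ell(v)\le K\}$. These sets have bounded size. If $v\in T(\ell)$, then $\ell\in W_{24\rho K}(v)$, so each vertex lies in at most $f(24\rho K)$ of them.

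For $\ell\in V(G)$, let $J_\ell\in\{0,\ldots,K\}$ be independent random variables with $\Pr[J_\ell\ge j]=(1-\theta)^j$ for $0\le j\le K$. We say that $\ell$ \emph{reaches} $v$ if $\dist_\ell(v)\le J_\ell$. Let $\lambda(v)$ be the first vertex that reaches $v$. Every vertex reaches itself, so $\lambda(v)\preceq v$. We call $v$ \emph{safe} if $\dist_{\lambda(v)}(v)<J_{\lambda(v)}$.

\begin{lemma}\label{lem-safe}
Each vertex is unsafe with probability at most $\eta$. If $u$ is safe and $D$ has an arc from $u$ to $y$, then $\lambda(y)\preceq\lambda(u)$.
\end{lemma}
\begin{proof}
If $\dist_\ell(v)<K$, then conditionally on $\lambda(v)=\ell$, the vertex $v$ is unsafe with probability $\theta$. The probability that $v$ is reached by some $\ell$ with $\dist_\ell(v)=K$ is at most $f(24\rho K)(1-\theta)^K$. This proves the first claim.

For the second, let $\ell=\lambda(u)$. If $y\prec\ell$, then $\lambda(y)\preceq y\prec\ell$. Otherwise $\dist_\ell(y)\le\dist_\ell(u)+1\le J_\ell$, so $\ell$ reaches $y$.
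\end{proof}

A vertex $v$ is \emph{open at step $t$} if $\lambda(v)\succeq t$, and \emph{closed} otherwise. Let $b_t(v)=\Pr[\lambda(v)\succeq t]$. Vertices earlier than $t$ are always closed at step $t$. Define
$$R(t)=\bigcup_{v\in T(t)}W_\rho(v),\qquad
I(t)=\{\ell\prec t:\ T(\ell)\text{ contains some }a\in R(t)\text{ with }a\succeq t\}.$$
Both sets have bounded size. For $a\in R(t)$, the variables $J_\ell$ with $\ell\in I(t)$ determine whether $a$ is open at step $t$. If $a\succeq t$ and $a$ is closed, they also determine whether it is safe. The following observation is what allows us to balance the colors.

\claim{cl-few}{Each vertex $\ell$ belongs to $I(t)$ for boundedly many $t$.}

Indeed, let $a\in T(\ell)\cap R(t)$ with $a\succeq t$, say $a\in W_\rho(v)$ where $v\in T(t)$. Concatenating the paths from $a$ to $v$ and from $v$ to $t$ shows that $t\in W_{24\rho K+\rho}(a)$. There are boundedly many choices for $a$, and for each of them boundedly many choices for $t$.

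We now construct the coloring $\vf$, starting from empty sets. For every color $c$ and vertex $\ell$, we will choose a value $J_\ell(c)\in\{0,\ldots,K\}$. We say that an event \emph{holds for $c$} if it holds when each $J_\ell$ takes the value $J_\ell(c)$. In particular, this defines $\lambda_c(v)$, and what it means for $v$ to be open or safe for $c$. The symbol $\Pr$ still refers to the independent random variables.

The construction has one step for each vertex $t$, in the ordering $\prec$. At step $t$, a color $c$ is \emph{available at $v$} if $c\in L(v)$, the vertex $v$ is open for $c$, and $c\notin\vf(u)$ for every neighbor $u$ of $v$. The step consists of three operations.

\begin{itemize}
\item[(P1)] For each $v\in T(t)$, choose a set $\psi_t(v)$ of colors available at $v$, so that adjacent vertices get disjoint sets and
$$(b_t(v)-\delta)M\le|\psi_t(v)|\le b_t(v)M.$$
Lemma~\ref{lem-step} below shows that this is possible.

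\item[(P2)] Form a family $\mathcal F_t$ of sets of colors as follows. It contains $\psi_t(v)$ for all $v\in T(t)$. For every $t'$ with $t\in I(t')$, it also contains
\begin{itemize}
\item $L(v)$ for all $v\in T(t')$, and
\item $\psi_\ell(u)$ and the level sets of $c\mapsto J_\ell(c)$, for all $\ell\prec t$ and $u\in T(\ell)\cap R(t')$.
\end{itemize}
By \refclaim{cl-few}, this family has bounded size. Choose the values $J_t(c)$ so that, in each region $A$ of the Venn diagram of $\mathcal F_t$ and for each $j$, the number of colors with $J_t(c)=j$ differs from $\Pr[J_t=j]\,|A|$ by less than one.

\item[(P3)] For each $v\in T(t)$, add to $\vf(v)$ all colors $c\in\psi_t(v)$ with $\dist_t(v)<J_t(c)$.
\end{itemize}
By (P1), adjacent vertices have disjoint sets $\vf(\cdot)$ at all times. If $c$ is added to $\vf(v)$ at step $t$, then $\lambda_c(v)=t$ and $v$ is safe for $c$. In particular, no color is added to $\vf(v)$ twice.

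\begin{lemma}\label{lem-count}
Suppose that the steps before $t$ have been performed.
\begin{itemize}
\item[\rm(a)] Let $v\in T(t)$, and let $E$ be an event determined by the variables $J_\ell$ with $\ell\in I(t)$. Then $E$ holds for $\Pr[E]\,rM+O(1)$ colors of $L(v)$.
\item[\rm(b)] Let $\ell\prec t$ and $u\in T(\ell)\cap R(t)$. Let $E$ be an event determined by $J_\ell$ and the variables $J_{\ell'}$ with $\ell'\in I(t)$ and $\ell'\succ\ell$. Then $E$ holds for $\Pr[E]\,|\psi_\ell(u)|+O(1)$ colors of $\psi_\ell(u)$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $A_0$ be $L(v)$ or $\psi_\ell(u)$, respectively, and let $\ell_1\prec\cdots\prec\ell_n$ index the variables in question. Their number is bounded. Fix values $j_1,\ldots,j_n$, and let $A_i=\{c\in A_{i-1}:J_{\ell_i}(c)=j_i\}$. The family $\mathcal F_{\ell_i}$ contains $A_0$ and the level sets of $J_{\ell_1},\ldots,J_{\ell_{i-1}}$. So $A_{i-1}$ is a union of boundedly many regions of its Venn diagram, and
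$$|A_i|=\Pr[J_{\ell_i}=j_i]\,|A_{i-1}|+O(1).$$
The lemma follows by induction on $i$ and by summing over the outcomes in $E$.
\end{proof}

The next lemma is the main part of the proof.

\begin{lemma}\label{lem-step}
If the steps before $t$ have been performed, then the sets required in {\rm(P1)} exist.
\end{lemma}
\begin{proof}
Throughout this proof, ``open'' and ``closed'' refer to step $t$. Fix an outcome of $X$. For $x\notin X$, let $E_x$ be the event that $x$ is open and all its proper ancestors are closed. Let $\pi_x=\Pr[E_x]$, let $C_x$ be the set of colors for which $E_x$ holds, and let
$$s_x=\max\{0,\pi_x-13w\eta\}\,M.$$

\claim{cl-irreg}{If $s_x>0$, then $x\succeq t$ and $x$ is regular.}

If $x\prec t$, then $\pi_x=0$. Suppose that $D$ has an arc from $u\in S_x$ to $y\in Q_x$. Either $y=x$, or there is an arc from $y$ to $x$ by (D1). The event $E_x$ implies $\lambda(u)\prec\lambda(x)$, so by Lemma~\ref{lem-safe} it implies that $u$ or $y$ is unsafe. Hence $\pi_x\le2\eta$, which proves \refclaim{cl-irreg}.

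Call a vertex $v\in T(t)$ \emph{active} if $X$ contains neither $v$ nor any earlier neighbor of $v$. Consider $x$ with $s_x>0$ and an active vertex $v\in Q_x$. Define
$$L_x(v)=\{c\in L(v)\cap C_x:\ v\text{ is open for }c\}\setminus\bigcup_{u\in N(v)\cap S_x}\vf(u).$$

\claim{cl-avail}{Every color in $L_x(v)$ is available at $v$.}

Suppose that $c\in L_x(v)\cap\vf(u)$ for a neighbor $u$ of $v$. Then $u$ is closed and safe for $c$. By (D1) and Lemma~\ref{lem-safe}, all vertices of $W_\rho(u)$ are closed for $c$. Since $v$ is open, we have $u\prec v$, and thus $u\notin X$. Since $x$ is open, we have $u\notin Q_x$. Therefore $u\in S_x$, contrary to the definition of $L_x(v)$.

Next, we show that a vertex of $S_x$ does not use much more than its fair share of $C_x$.

\claim{cl-share}{If $u\in S_x$, then $|L(v)\cap C_x\cap\vf(u)|\le(\pi_x+\eta+wr\eta)M+O(1)$.}

Let $B$ be the set of ancestors $a$ of $x$ with $u\prec a\prec x$ and $a\succeq t$. For each $\ell\prec t$ with $u\in T(\ell)$, let $F_\ell$ be the event that
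\begin{itemize}
\item $\dist_\ell(u)<J_\ell$,
\item no vertex $\ell'$ with $\ell\preceq\ell'\prec t$ reaches $x$, and
\item every vertex of $B$ is reached by some $\ell'$ with $\ell\preceq\ell'\prec t$.
\end{itemize}
The vertices $u$ and $x$ and those of $B$ are ancestors of $v$, so they belong to $R(t)$. Hence Lemma~\ref{lem-count}(b) applies to $F_\ell$.

Let $c\in L(v)\cap C_x$ be a color that was added to $\vf(u)$ at step $\ell$. If $F_\ell$ does not hold for $c$, then some $a\in B$ satisfies $\lambda_c(a)\prec\ell=\lambda_c(u)$. There is an arc from $a$ to $u$, so $a$ is closed and unsafe for $c$. By Lemma~\ref{lem-count}(a), at most $w\eta rM+O(1)$ colors of $L(v)$ have this property for some $a\in B$.

By Lemma~\ref{lem-count}(b) and the upper bound in (P1), the number of the remaining colors is at most
$$\sum_\ell\Pr[F_\ell]\,b_\ell(u)M+O(1).$$
The event $F_\ell$ depends only on variables with index at least $\ell$, so it is independent of the event $\lambda(u)\succeq\ell$. Let $F'_\ell$ be the intersection of these two events. Then $\Pr[F'_\ell]=\Pr[F_\ell]\,b_\ell(u)$. The events $F'_\ell$ are pairwise disjoint, since $F'_\ell$ implies $\lambda(u)=\ell$.

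Suppose that $F'_\ell$ holds. Then $u$ is closed and safe, so all its ancestors are closed. The other proper ancestors of $x$ are closed too, because they belong to $B$ or are earlier than $t$. So either $E_x$ holds, or $\lambda(x)\prec\ell=\lambda(u)$. In the latter case $x$ is unsafe, as there is an arc from $x$ to $u$. Hence $\sum_\ell\Pr[F'_\ell]\le\pi_x+\eta$, and \refclaim{cl-share} follows.

If $x$ is open and $v$ is closed, then $v$ is unsafe. So the event that $E_x$ holds and $v$ is open has probability at least $\pi_x-\eta$. Let $o=|N(v)\cap S_x|$; by Lemma~\ref{lem-reg}, we have $o\le2$. Lemma~\ref{lem-count}(a) and \refclaim{cl-share} give
$$|L_x(v)|\ge(r-o)\pi_xM-(r+o+owr)\eta M-O(1).$$
As $r\ge3$, we have $r+o+owr\le4wr\le12w(r-o)$ and $r-o\ge1$. Therefore $|L_x(v)|\ge(r-o)s_x$ for sufficiently large $M$.

Represent each color by a unit interval. By Lemma~\ref{lem-reg}, the active vertices of $Q_x$ have a fractional $L_x$-coloring of value $s_x$. For a fixed color $c$, none of the vertices $x$ with $c\in C_x$ is an ancestor of another. By \refclaim{cl-anc}, the corresponding sets $Q_x$ are pairwise disjoint and no edge joins two of them. So the union of our fractional colorings, over all $x$ with $s_x>0$, is again a fractional coloring.

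If $v$ is active and open, then $E_x$ holds for exactly one of its at most $w$ ancestors $x$, and the sets $C_x$ for these ancestors are disjoint. Consequently, every active vertex $v$ receives a set of size at least
$$\sum_{x\text{ an ancestor of }v}s_x\ \ge\ (b_t(v)-13w^2\eta)M=(b_t(v)-\delta/3)M.$$

Now sample $X$ at random. A vertex of $T(t)$ is inactive with probability at most $f(1)\gamma=\delta/3$. For each color $c$, pick a uniformly random point of its interval, and let $A_c$ be the set of vertices that receive this point. Then $A_c$ is a random independent subset of $T(t)$, and by \refclaim{cl-avail}, the color $c$ is available at all its vertices. For every $v\in T(t)$, we have
$$\sum_c\Pr[v\in A_c]\ge(b_t(v)-2\delta/3)M.$$

The distributions of the sets $A_c$ form a non-negative solution of a linear system. This system has one equation for each color, and one equation for each $v\in T(t)$ that fixes the value of the sum above. In a basic solution, the number of non-zero variables is at most the number of equations. So $A_c$ is deterministic for all but at most $|T(t)|$ colors. Discard these exceptional colors, and let $\psi_t(v)$ consist of the remaining colors $c$ with $v\in A_c$. Then
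$$|\psi_t(v)|\ge(b_t(v)-2\delta/3)M-O(1).$$
If $M$ is large, the lower bound in (P1) holds. It continues to hold when we shrink the sets that exceed the upper bound to size $\lfloor b_t(v)M\rfloor$.
\end{proof}

It remains to count the colors that each vertex receives.

\begin{proof}[Proof of Theorem~\ref{thm-gen}]
By Lemma~\ref{lem-step}, all steps of the construction can be performed. Fix a vertex $v$; it lies in boundedly many of the sets $T(t)$. Since $\psi_t(v)\in\mathcal F_t$, we have
$$|\vf(v)|=\sum_{t:\,v\in T(t)}\Pr[J_t>\dist_t(v)]\,|\psi_t(v)|+O(1).$$
If $b_t(v)\ge\sqrt\delta$, then $|\psi_t(v)|\ge(1-\sqrt\delta)b_t(v)M$. Moreover,
$$\Pr[J_t>\dist_t(v)]\,b_t(v)=\Pr[\lambda(v)=t\text{ and $v$ is safe}].$$
The vertices $t$ with $b_t(v)<\sqrt\delta$ form a final segment of the ordering, and $\lambda(v)$ lies in this segment with probability less than $\sqrt\delta$. By Lemma~\ref{lem-safe},
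$$|\vf(v)|\ge(1-\sqrt\delta)(1-\sqrt\delta-\eta)M-O(1)\ge(1-4\sqrt\delta)M\ge m$$
when $m$ is sufficiently large. Keeping $m$ colors at each vertex gives an $(L,m)$-coloring of $G$.
\end{proof}

\end{document}
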